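\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\topic}[1]{\vspace{0.2cm}\noindent{\bf #1:}}
\newcommand{\BR}{\textsf{WBR}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\wind}{\mathrm{wind}}

\title{A PTAS for Barrier Resilience with Weighted Unit Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ weighted unit disks and two points $s,t$ in the plane. The barrier resilience
problem is to find a curve from $s$ to $t$ that minimizes the total weight of the disks it meets.
To our knowledge, the best published ratio is $1.5$, even with equal weights, and approximation
schemes were known only when every point lies in a bounded number of disks. We give a
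polynomial-time approximation scheme (PTAS) for arbitrary weights and arbitrary overlap. It is
deterministic, runs in time $n^{O(1/\epsilon)}$, and extends to disks whose radii are within a
constant factor of each other. The same algorithm yields a PTAS for the vertex-weighted secluded
path problem in planar graphs.
\end{abstract}

\section{Introduction}

Barrier coverage is a basic notion of coverage in sensor networks~\cite{KLA}. The sensors need
not observe a whole area, but they must detect anyone who travels from a source to a target. The
\emph{resilience} of the barrier is the number of sensors that must fail before an undetected trip
becomes possible~\cite{BK}. In motion planning, the same question is called obstacle removal or
minimum constraint removal. In the standard model, each sensor observes a unit disk. We study the
weighted version.

\begin{definition}
Weighted Barrier Resilience (\BR): The input consists of two points $s,t\in\mathbb{R}^2$ and $n$
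closed disks. Each disk $D$ has a weight $w(D)\ge0$. The weight $w(P)$ of a curve $P$ is the total
weight of the disks that it meets, each counted once. The goal is to find a curve from $s$ to $t$
of minimum weight, which we denote by $\OPT$.
\end{definition}

A closely related problem on graphs was introduced by Chechik et al.~\cite{CJPP}.

\begin{definition}
Secluded Path: The input is an undirected graph with non-negative vertex weights and two vertices
$s,t$. The goal is to find an $s$--$t$ path $P$ minimizing the weight of $N[P]$, the set of
vertices on $P$ or adjacent to $P$.
\end{definition}

\subsection{Previous Results and Our Contribution}

A PTAS computes, for each fixed $\epsilon>0$, a solution of weight at most $(1+\epsilon)\OPT$ in
polynomial time.

When the intruder has to cross a rectangular strip, Kumar, Lai and Arora~\cite{KLA} reduced the
problem to vertex connectivity. This reduction fails for two points in the plane, because a curve
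can wind around them. For unweighted unit disks, Bereg and Kirkpatrick~\cite{BK} obtained ratio
$3$, and ratio $5/3$ when $s$ and $t$ are well separated. Chan and Kirkpatrick~\cite{CK} improved
the latter to $1.5$. Korman et al.~\cite{KLSS} gave a $(1+\epsilon)$-approximation for the
unweighted problem whose running time is exponential in the \emph{ply}, the largest number of
disks containing a common point.

For other shapes, the problem is NP-hard for unit segments~\cite{TK} and for nearly square
rectangles~\cite{KLSS}, and APX-hard for axis-parallel rectangles~\cite{BKSV}. Arbitrary connected
obstacles admit a constant factor approximation~\cite{Const}, and the problem is fixed-parameter
tractable in the number of removed obstacles~\cite{EL,Odd}. These results leave open whether the
original case of unit disks has a PTAS. We show that it does.

\begin{theorem}\label{thm:main}
For disks with radii in $[1,\rho]$, there is a deterministic $(1+\epsilon)$-approximation
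algorithm for \BR\ with running time $n^{O(\rho^4/\epsilon)}$.
\end{theorem}

\begin{corollary}
Barrier resilience for weighted unit disks has a PTAS with running time $n^{O(1/\epsilon)}$.
\end{corollary}

Throughout, $0<\epsilon\le1$, the input is rational, and running times omit a factor polynomial in
its bit length. In Section~\ref{sec:app}, we apply the algorithm to barriers between two regions
and to secluded paths in planar graphs.

\section{Our Approach - A High Level Overview}

A curve may enter a disk several times, but it pays for the disk only once. Li and Jin~\cite{LJ}
meet the same difficulty in their PTAS for weighted unit disk cover, where one disk can contribute
two distant ``sibling'' arcs to the boundary of a solution. They make a constant number of cuts,
after which the pieces of the boundary can be oriented consistently, and they run one dynamic
program along all pieces at once. Our approach has a similar outline. We use none of their lemmas, and our cuts
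must be found differently, since a curve does not split into independent blocks of constant size.

\topic{Heights}
A directed curve divides a disk into regions. Give the regions integer heights that go up by one
whenever we cross the curve from right to left. Charge the disk its weight times the difference
between the largest and the smallest height. The total charge can be minimized by a linear
program. If the curve passes through a disk twice in opposite directions, the heights are $0,1,0$,
and the charge is correct. If it passes twice in the same direction, as two turns of a spiral do,
the heights are $0,1,2$, and the disk is overcharged.

\topic{Reversals and Rings}
Separating $s$ from $t$ is a matter of parity, a viewpoint also used in~\cite{Odd}. Hence we may
reverse the direction of the curve at some points, provided that the linear program is told where
they are. For a spiral, one reversal per turn suffices. We can only guess a constant number of
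points at a time, so we divide the curve into \emph{rings}. A ring consists of $O(1/\epsilon)$
subcurves and has $O(1/\epsilon)$ reversals. A dynamic program moves from ring to ring.

\topic{Finding the Cuts}
The main task is to prove that suitable rings and reversals exist. We cut the plane open along an
optimal curve and triangulate it using empty disks, as in the Delaunay arguments of local
search~\cite{MR}. Then we send a minimum cost flow through the triangles. The optimal potentials
give the rings, and each flow path gives a set of reversals. A random flow path and a random shift
of the rings, in the manner of~\cite{Baker,HM}, overcharge any given disk with small probability.

\section{Regions and Bridges}\label{sec:regions}

For the sake of the applications, an \emph{obstacle} may be a closed disk or a closed simple
polygon. Let $N$ be the number of disks plus the number of polygon edges. The \emph{cells} are the
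vertices, open edges and open faces of the arrangement of the obstacle boundaries. There are
$O(N^2)$ cells. Each is path-connected, and is either inside or disjoint from any given obstacle.

Every solution pays for the obstacles containing $s$ or $t$, so we delete them in advance. By
moving $s$ slightly inside its face, we may also assume that $s\ne t$ and that the line $st$
contains no vertex of the arrangement and is tangent to no input circle.

A \emph{regular path} is a simple $s$--$t$ curve, made of finitely many segments and circular arcs,
that avoids the vertices of the arrangement and meets obstacle boundaries only in transversal
crossings. Fix a regular path $P$. We need the following notions.

\begin{enumerate}
\item (Visits) A \emph{visit} to an obstacle $D$ is a component of $P\cap D$. It is a subarc of
$P$ with both ends on $\partial D$, and it cuts $D$ into two parts.

\item (Regions and Bridges) The \emph{regions} of $D$ are the components of $D\setminus P$. They
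are the nodes of the \emph{region tree} of $D$, in which each visit joins the two regions next to
it. A \emph{bridge} is a region next to at least two visits.

\item (The Polygon $\Pi$) Choose points $s=v_0,v_1,\ldots,v_m=t$ along $P$, with $m\ge2$. We call
them the vertices of $P$, and we call the subarc $e_j$ from $v_{j-1}$ to $v_j$ an edge. Every
crossing with an obstacle boundary must be a vertex, and no edge may have crossings at both ends.
Thus an edge with both ends in an obstacle lies in that obstacle.

Cutting the sphere $\mathbb{R}^2\cup\{\infty\}$ open along $P$ gives a closed topological disk. We
view it as a convex polygon $\Pi$ with \emph{corners}
$$s,\ v_1^L,\ldots,v_{m-1}^L,\ t,\ v_{m-1}^R,\ldots,v_1^R,$$
where $L$ and $R$ denote the left and right banks of $P$. Each edge $e_j$ gives two \emph{sides}
$e_j^L,e_j^R$ of $\Pi$. Corners and sides lie \emph{over} the corresponding vertices and edges.

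\item (Rims) The \emph{rim} of a region $K$ is the set of corners over the vertices of the visits
next to $K$, taken on the bank that faces $K$. The rims of the regions of $D$ partition the corners
over points of $D$.
\end{enumerate}

\section{Simplifying the Problem}\label{sec:simplify}

The analysis uses only two properties of an optimal curve.

\begin{definition}[Tame Path]
A regular path is \emph{$c$-tame} if the following hold.
\begin{itemize}
\item[P1.] (Few Bridges) Every obstacle has at most $c$ bridges.
\item[P2.] (Connected Rims) For some choice of vertices, $\Pi$ has a triangulation in which every
rim induces a connected subgraph. Both sides and diagonals count as edges here.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:tame}
If the obstacles are disks with radii in $[1,\rho]$, there is a $c$-tame path of weight $\OPT$,
where $c=(400\rho+1)^2+1$.
\end{lemma}

The proof is elementary geometry and is given in Appendix~\ref{apd}. With this lemma,
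Theorem~\ref{thm:main} follows from the next theorem by taking $q=\lceil 3(c+1)^2/\epsilon\rceil$.

\begin{theorem}\label{thm:general}
For every integer $q\ge1$, we can compute in time $N^{O(q)}$ an $s$--$t$ curve whose weight is at
most $\bigl(1+3(c+1)^2/q\bigr)\,w(P)$ for every $c$-tame path $P$.
\end{theorem}

\section{Dynamic Programming}\label{sec:dp}

\topic{States and Steps}
A \emph{state} is a list of at most $2q$ points, each labeled \emph{odd} or \emph{even}.
Repetitions are allowed. The initial state is the single odd point $s$, and the final state is the
single odd point $t$. A \emph{step} from a state $A$ to a state $A'$ consists of
\begin{itemize}
\item a list $Z$ of at most $8q$ points, all labeled even, and
\item a coefficient $d_z\in\{-2,\ldots,2\}$ for every entry $z$ of $A$, $A'$ and $Z$, whose parity
is the label of that entry.
\end{itemize}
The entries of the three lists are the \emph{step points}. An obstacle is \emph{prepaid} if it
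contains a point of $A$. It is \emph{pinned} if it contains a step point but is not prepaid. All
other obstacles are \emph{loose}.

\topic{The Cost of a Step}
Away from the step points, the function
$$\theta(x)=\frac{1}{2\pi}\sum_z d_z\arg(z-x)$$
is well defined modulo $1$. A loose obstacle $D$ is simply connected and contains no step point,
so $\theta$ has a continuous real branch $\theta_D$ on $D$. Consider the linear program
\begin{equation}\label{eq:lp}
\begin{aligned}
\text{minimize}\quad&\sum_{D\text{ loose}}w(D)\,(\beta_D-\alpha_D)\\
\text{subject to}\quad&\alpha_D+\theta_D(x)\le\beta_{D'}+\theta_{D'}(x)
\quad\text{for all loose $D,D'$ and all $x\in D\cap D'$}.
\end{aligned}
\end{equation}
The case $D=D'$ gives $\alpha_D\le\beta_D$. Changing a branch only translates the variables. The
\emph{cost} of the step is the optimal value of~\eqref{eq:lp} plus the weight of the pinned
obstacles.

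\begin{lemma}\label{lem:lp}
Program~\eqref{eq:lp} has an integral optimal solution, which can be found in polynomial time. The
cost of a step does not change when a step point moves inside its cell.
\end{lemma}

\begin{proof}
The function $\theta_{D'}-\theta_D$ is continuous and integer valued, so it is constant on each
cell in $D\cap D'$. We compute this integer by following paths inside $D$ and $D'$ from fixed base
points to the cell, counting signed crossings with a ray from each step point. Thus there are
polynomially many constraints, each bounding some $\alpha_D-\beta_{D'}$ by an integer. The system
is feasible and totally unimodular, and the objective is non-negative on it. This proves the first
claim.

While a step point moves inside its cell, it stays in the same obstacles. The branches vary
continuously, so the integers above remain the same.
\end{proof}

\topic{The Recursion}
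Choose one representative point in every cell, and use only these as step points. For a state
$A$, let $F(A)$ be the least total cost of a sequence of steps from the initial state to $A$. Then
$F$ is zero at the initial state, and at every other state
$$F(A')=\min\bigl\{F(A)+\mathrm{cost}(\tau)\ :\ \tau\text{ is a step from $A$ to $A'$}\bigr\}.$$
Costs are non-negative, so Dijkstra's algorithm finds a cheapest sequence to the final state. By
Lemma~\ref{lem:lp}, the restriction to representatives loses nothing.

For each step of this sequence, take an integral optimal solution of~\eqref{eq:lp}. We
\emph{remove} every obstacle that, in some step, is pinned or has $\beta_D>\alpha_D$.

\begin{lemma}\label{lem:sound}
The weight of the removed obstacles is at most the cost of the sequence, and some $s$--$t$ curve
avoids all remaining obstacles.
\end{lemma}

\begin{proof}
The first claim holds because $\beta_D>\alpha_D$ implies $\beta_D-\alpha_D\ge1$.

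Let $A_0,\ldots,A_k$ be the states, and let $U$ be the union of the remaining obstacles. No
obstacle contains $s$. So an obstacle containing a point of some $A_i$ is pinned in the step
leading to the first such state. Therefore every remaining obstacle is loose, with
$\alpha_D=\beta_D$, in every step.

Fix the step from $A_{i-1}$ to $A_i$. For remaining obstacles $D$ and $D'$, the constraints
of~\eqref{eq:lp} give $\alpha_D+\theta_D=\alpha_{D'}+\theta_{D'}$ on $D\cap D'$. Hence $\theta$ has
a continuous real branch on all of $U$. For every closed curve $\gamma\subseteq U$, the winding
numbers therefore satisfy $\sum_z d_z\wind(\gamma,z)=0$. Modulo $2$, this says
$$\sum_{z\text{ odd in }A_{i-1}}\wind(\gamma,z)\equiv\sum_{z\text{ odd in }A_i}\wind(\gamma,z).$$
Combining all steps, we get $\wind(\gamma,s)\equiv\wind(\gamma,t)\pmod 2$.

Suppose that $U$ separates $s$ from $t$. Then they lie in different faces of the finite plane
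graph $\partial U\subseteq U$, so a simple cycle of this graph separates them. Its winding numbers
around $s$ and $t$ differ by one, a contradiction.
\end{proof}

It remains to show that a cheap sequence exists.

\begin{lemma}\label{lem:cheap}
If $P$ is $c$-tame, there is a sequence of steps from the initial state to the final state of cost
at most $\bigl(1+3(c+1)^2/q\bigr)\,w(P)$.
\end{lemma}

\section{Constructing the Steps}\label{sec:construct}

In this section we prove Lemma~\ref{lem:cheap}. The construction is used only in the analysis. Fix
a triangulation of $\Pi$ satisfying P2. Its \emph{dual tree} has the triangles as nodes and the
diagonals as edges. We root it arbitrarily. The \emph{top} of a subtree is its node closest to the
root. The proof has four parts.

\begin{itemize}
\item (Section~\ref{sec:seams}) We assign levels to the triangles and find $q$ paths through them,
called seams.
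\item (Section~\ref{sec:rings}) We use the levels to cut $P$ into rings, and one seam to orient it.
Each ring gives a step.
\item (Section~\ref{sec:consistent}) We show that a bridge is oriented consistently unless the
seam crosses one particular diagonal.
\item (Section~\ref{sec:charge}) We bound the expected charge to each obstacle.
\end{itemize}

\subsection{Seams and Levels}\label{sec:seams}

Build a directed network whose nodes are the triangles. A \emph{free arc} has capacity $1$ and
cost $0$. A \emph{toll arc} has infinite capacity and cost $1$. Across every diagonal, put one
free arc and one toll arc in each direction. Across every edge $e_j$ of $P$, put a toll arc in
each direction between the triangles containing $e_j^L$ and $e_j^R$. Let $\Delta_s$ and $\Delta_t$
be the triangles containing $e_1^L$ and $e_m^L$.

\begin{lemma}\label{lem:flow}
There are $q$ simple directed paths from $\Delta_s$ to $\Delta_t$, called \emph{seams}, and an
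integer \emph{level} $\phi(\Delta)\in[0,\Lambda]$ for every triangle, with $\phi(\Delta_s)=0$ and
$\phi(\Delta_t)=\Lambda$, such that:
\begin{enumerate}
\item[(a)] The levels at the two ends of any arc differ by at most one.
\item[(b)] Along a seam the level never decreases, and it increases on every toll arc.
\item[(c)] For each diagonal, at most one seam crosses it by a free arc.
\item[(d)] For each $\ell$, at most $q$ diagonals lie between a triangle of level $\ell-1$ and a
triangle of level $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Delta_s=\Delta_t$, take trivial seams and $\phi=0$. Otherwise, take an integral minimum cost
flow of value $q$ from $\Delta_s$ to $\Delta_t$. It exists because the toll arcs connect the
network. Costs are non-negative, so we may assume that the flow contains no cycle. Decompose it
into $q$ paths. The two free arcs of a diagonal form a cycle, so at most one of them is used. This
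gives (c).

By the optimality conditions for minimum cost flows~\cite[Chapter~9]{AMO}, there is an integer
potential $\phi$ with the following property. Along an unsaturated arc, $\phi$ increases by at most
the cost of the arc. Along an arc carrying flow, it increases by at least the cost. Toll arcs are
never saturated, and (a) and (b) follow. For each diagonal in (d), the free arc going up must be
saturated. Each seam goes from level $\ell-1$ to level $\ell$ at most once, which proves (d).

Finally, translate $\phi$ so that $\phi(\Delta_s)=0$, put $\Lambda=\phi(\Delta_t)$, and truncate
$\phi$ to $[0,\Lambda]$. The levels on the seams do not change, and all four properties persist.
\end{proof}

For $1\le\ell\le\Lambda$, let $M_\ell$ be the set of vertices of $P$ under the endpoints of the
diagonals in (d). Then $|M_\ell|\le2q$. The \emph{level of an edge} $e_j$ is the level of the
triangle containing $e_j^L$.

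\subsection{Cutting the Path into Rings}\label{sec:rings}

Choose one of the $q$ seams, say $\sigma$, and an offset $a\in\{1,\ldots,q\}$, both uniformly at
random. Let $\ell_1<\cdots<\ell_{k-1}$ be the integers in $[1,\Lambda]$ congruent to $a$ modulo
$q$. Put $\ell_0=0$ and $\ell_k=\Lambda+1$. For $1\le i\le k$, the set
$I_i=\{\ell_{i-1},\ldots,\ell_i-1\}$ has at most $q$ elements. The \emph{ring} $\Gamma_i$ consists
of the edges of $P$ with level in $I_i$.

\topic{The States}
Let $A_0$ and $A_k$ be the initial and final states. For $0<i<k$, let $A_i=M_{\ell_i}$. A vertex
$v_j$ with $0<j<m$ is labeled odd in $A_i$ if exactly one of $e_j,e_{j+1}$ has level less than
$\ell_i$. All other points of $A_i$ are even. Every such odd vertex does belong to $M_{\ell_i}$,
because the triangles containing $e_j^L$ and $e_{j+1}^L$ are connected through diagonals ending at
$v_j^L$.

Let $B_i$ be the set of odd points of $A_i$. Since $e_1$ has level $0$ and $e_m$ has level
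$\Lambda$, the vertices incident to exactly one edge of $\Gamma_1\cup\cdots\cup\Gamma_i$ form the
symmetric difference $B_i\oplus\{s\}$. Hence the vertices incident to exactly one edge of
$\Gamma_i$ form $B_{i-1}\oplus B_i$.

\topic{The Orientation}
A \emph{reversal} is the midpoint of an edge of $P$ crossed by $\sigma$. Direct $P$ away from $s$
up to the first reversal, and switch the direction at every reversal. Each edge crossed by
$\sigma$ takes the seam from a level $\ell-1$ to $\ell$, for a different $\ell$ each time, and has
level $\ell-1$ or $\ell$. So each ring contains at most $q+1$ reversals.

\topic{The Anchors}
By Lemma~\ref{lem:flow}, the triangles of $\sigma$ at level $\ell$ form a nonempty path $\pi_\ell$
in the dual tree, and $\sigma$ traverses it by free arcs. The \emph{anchors} of level $\ell$ are
the vertices of $P$ under the corners of the top triangle and the last triangle of $\pi_\ell$.
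There are at most six.

\topic{The Steps}
Step $i$ goes from $A_{i-1}$ to $A_i$. Its list $Z_i$ consists of the reversals on $\Gamma_i$ and
the anchors of the levels in $I_i$. Thus $|Z_i|\le7q+1\le8q$. The coefficients record the ends of
the directed arcs that make up $\Gamma_i$. A point of $B_{i-1}\oplus B_i$ gets $\pm1$ on its odd
entry, and a reversal gets $\pm2$. The sign is positive if $\Gamma_i$ is directed into the point. A
point of $B_{i-1}\cap B_i$ gets $+1$ in one state and $-1$ in the other. All other entries get $0$.
This is a valid step, and all its step points lie on $P$.

\subsection{Ensuring Orientation Consistency}\label{sec:consistent}

Color a corner other than $s$ and $t$ black if it lies to the left of $P$ with respect to the new
direction, and white otherwise. A region is \emph{consistent} if its rim has only one color.

\begin{lemma}\label{lem:color}
If a diagonal is not crossed by $\sigma$ and does not end at $s$ or $t$, its endpoints have the
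same color.
\end{lemma}

\begin{proof}
Put a mark on $s$, on $t$, and on both sides over every edge crossed by $\sigma$. Two corners have
the same color exactly when an even number of marks lies between them along $\partial\Pi$.

Delete from $\sigma$ the arcs across edges of $P$. What remains is a collection of paths in the
dual tree, and these paths pair up the marks. The first path starts at the mark $s$, the last ends
at the mark $t$, and every other end is a side through which $\sigma$ enters or leaves $\Pi$. None
of these paths crosses the given diagonal. So each side of the diagonal has an even number of
marks.
\end{proof}

\begin{definition}[Shadow]
The \emph{shadow} $S(K)$ of a region $K$ is the set of triangles with a corner in the rim of $K$.
The shadow $S(D)$ of an obstacle is the union of the shadows of its regions.
\end{definition}

Thus $S(D)$ consists of the triangles with a corner over a point of $D$. From now on, we only
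consider shadows of obstacles that meet $P$.

\begin{lemma}\label{lem:shadow}
The shadow $S(K)$ is a subtree of the dual tree. Every edge of this subtree is a diagonal with an
endpoint in the rim of $K$.
\end{lemma}

\begin{proof}
The triangles around one corner are connected through diagonals ending at that corner. Two
adjacent corners lie on a common triangle, and the rim is connected by P2. Hence $S(K)$ is
connected through diagonals with an endpoint in the rim. The dual tree has no cycles, so it has no
other edge between two triangles of $S(K)$.
\end{proof}

The \emph{guard} of $K$ is the diagonal between the top of $S(K)$ and its parent. If the top is
the root, $K$ has no guard. Guards do not depend on the random choices.

\begin{lemma}\label{lem:guard}
Suppose that all triangles of $S(D)$ have levels in $I_i$, and that $D$ contains no point of
$Z_i$. Then a region $K$ of $D$ is consistent unless it is a bridge and $\sigma$ crosses its guard
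by a free arc.
\end{lemma}

\begin{proof}
All edges of $P$ in $D$ belong to $\Gamma_i$, so none of them contains a reversal. Hence a side of
$\Pi$ with both ends in the rim of $K$ joins corners of the same color. If $K$ is not a bridge,
its rim is a path of such sides, and we are done.

Suppose that $K$ is an inconsistent bridge. By P2 and Lemma~\ref{lem:color}, the seam crosses a
diagonal with both ends in the rim. Let $\Delta\in S(K)$ be the triangle that it leaves there, and
let $\ell=\phi(\Delta)\in I_i$. Then the subtrees $\pi_\ell$ and $S(K)$ intersect, so one of them
contains the top of the other. The top of $\pi_\ell$ is not in $S(K)$, because $D$ contains no
anchor of level $\ell$. Therefore $\pi_\ell$ contains the top of $S(K)$ and also its parent. In
other words, $\pi_\ell$ crosses the guard, and it does so by a free arc.
\end{proof}

\subsection{The Total Charge}\label{sec:charge}

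Fix step $i$. For $x\notin\Gamma_i$, let $2\pi h(x)$ be the total change of $\arg(z-x)$ as $z$
runs along the directed arcs of $\Gamma_i$. By the choice of coefficients, $h\equiv\theta$ modulo
$1$. Like a winding number, $h$ is continuous off $\Gamma_i$, and it jumps up by one when $x$crosses a directed arc from right to left.

Let $D$ be loose. Then $h-\theta_D$ is a constant integer on each region of $D$, which we call the
\emph{height} of the region. Let $\alpha_D$ and $\beta_D$ be the smallest and largest heights.
Define the \emph{charge} $\chi_i(D)$ to be $\beta_D-\alpha_D$ if $D$ is loose, $1$ if it is pinned,
and $0$ if it is prepaid.

\begin{lemma}\label{lem:stepcost}
Step $i$ costs at most $\sum_D w(D)\chi_i(D)$. Moreover, $\chi_i(D)\le c+1$ for every $D$, and
$\chi_i(D)=0$ if $D$ does not meet $P$.
\end{lemma}

\begin{proof}
Since $P$ is regular, every cell contains a point $x\notin P$. If the cell lies in loose obstacles
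$D$ and $D'$, then
$$\alpha_D+\theta_D(x)\le h(x)\le\beta_{D'}+\theta_{D'}(x).$$
The constraint is the same for all points of the cell, so $(\alpha,\beta)$ is feasible
for~\eqref{eq:lp}.

Heights of adjacent regions differ by at most one. By P1, a path in the region tree has at most
$c+1$ edges, so $\chi_i(D)\le c+1$. An obstacle disjoint from $P$ is loose and has a single region.
\end{proof}

Now let $D$ meet $P$. Let $\lo(D)$ and $\hi(D)$ be the smallest and largest levels in $S(D)$. Call
a level $\ell$ \emph{bad} for $D$ if $\lo(D)<\ell\le\hi(D)$ and $D$ contains no point of $M_\ell$.
A shadow may span many levels, but few of them are bad.

\begin{lemma}\label{lem:bad}
At most $c+1$ levels are bad for $D$.
\end{lemma}

\begin{proof}
In the region tree, fix a path from a region whose shadow attains $\lo(D)$ to one whose shadow
attains $\hi(D)$. It uses at most $c+1$ visits. Choose one edge of $P$ in each of them.

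Let $\ell$ be bad. By Lemma~\ref{lem:shadow}, the shadow of each region of $D$ either has all its
levels below $\ell$, or has none below $\ell$. So some visit on the path lies between regions of
the two different kinds. By Lemma~\ref{lem:flow}(a), the two triangles on its chosen edge have
levels exactly $\ell-1$ and $\ell$. Thus each visit accounts for at most one bad level.
\end{proof}

\begin{lemma}\label{lem:charge}
The expected value of $\sum_i\chi_i(D)$ is at most $1+3(c+1)^2/q$.
\end{lemma}

\begin{proof}
We first claim that if $\chi_i(D)>0$, then $S(D)$ has a triangle with level in $I_i$. There are
three cases.
\begin{itemize}
\item $D$ contains a point of $A_i$. Then $i<k$, and $S(D)$ has a triangle of level $\ell_i-1$.
\item $D$ contains an anchor of a level $\ell\in I_i$. Then $S(D)$ has a triangle of $\pi_\ell$.
\item $D$ meets an edge $e_j$ of $\Gamma_i$. Then it contains an end of $e_j$, so $S(D)$ has the
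triangle containing $e_j^L$.
\end{itemize}

Let $i_0$ be the index with $\lo(D)\in I_{i_0}$. Suppose that $i\ne i_0$ and $\chi_i(D)>0$. By the
claim, $\lo(D)<\ell_{i-1}\le\hi(D)$. Since $D$ is not prepaid in step $i$, the level $\ell_{i-1}$
is bad. Let $X$ be the number of bad levels among $\ell_1,\ldots,\ell_{k-1}$. Then at most $1+X$
steps charge $D$, and Lemma~\ref{lem:stepcost} gives
\begin{equation}\label{eq:crude}
\sum_i\chi_i(D)\le(c+1)(1+X).
\end{equation}

Let $\mathcal{E}$ be the event that $X\ge1$ or that $\sigma$ crosses the guard of a bridge of $D$
by a free arc. By Lemma~\ref{lem:bad}, Lemma~\ref{lem:flow}(c) and P1,
$$\mathbb{E}[X]\le\frac{c+1}{q}\qquad\text{and}\qquad\Pr[\mathcal{E}]\le\frac{2c+1}{q}.$$

Suppose that $\mathcal{E}$ does not occur. Then only step $i_0$ can charge $D$, and we show that
its charge is at most $1$. We may assume that $D$ is loose in this step. We have
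$\hi(D)<\ell_{i_0}$, since otherwise $i_0<k$ and $\ell_{i_0}$ would be bad. So all levels of $S(D)$
lie in $I_{i_0}$, and all visits to $D$ belong to $\Gamma_{i_0}$. By Lemma~\ref{lem:guard}, every
region is consistent. That is, it lies to the left of all visits next to it, or to the right of
all of them. Its height is therefore one more than the heights of all its neighbors, or one less.
Along any path in the region tree, the height goes up and down alternately. Hence
$\chi_{i_0}(D)\le1$.

Together with~\eqref{eq:crude}, this shows that the expected charge is at most
$$1+c\Pr[\mathcal{E}]+(c+1)\,\mathbb{E}[X]\le1+\frac{c(2c+1)+(c+1)^2}{q}\le1+\frac{3(c+1)^2}{q}.
\qedhere$$
\end{proof}

By Lemmas~\ref{lem:stepcost} and~\ref{lem:charge}, the expected cost of the $k$ steps is at most
$\bigl(1+3(c+1)^2/q\bigr)\,w(P)$. Some choice of $\sigma$ and $a$ does at least as well. This
proves Lemma~\ref{lem:cheap}.

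\section{Time Complexity}

The arrangement and its $O(N^2)$ representatives can be computed in polynomial time, with
algebraic coordinates of constant degree. A step has at most $12q$ points, each with a label and a
coefficient. So there are $N^{O(q)}$ states and steps. By Lemma~\ref{lem:lp}, the cost of each step
takes polynomial time to compute, and Dijkstra's algorithm takes time $N^{O(q)}$. Finally, a search
through the cells outside the remaining obstacles finds the curve promised by
Lemma~\ref{lem:sound}. Together with Lemma~\ref{lem:cheap}, this proves Theorem~\ref{thm:general},
and hence Theorem~\ref{thm:main}.

\section{Applications}\label{sec:app}

\subsection{Barriers between Two Regions}

In sensor networks, the source and the target are often regions, such as the outside and the
inside of a closed belt~\cite{KLA}. Suppose that they are polygonal. Moving an endpoint of a curve
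inside its cell does not change the weight. So we can apply Theorem~\ref{thm:main} to every pair
of cells that meet the source and the target, respectively, and return the best curve.

\begin{theorem}
For weighted disks of bounded radius ratio, barrier resilience between two polygonal regions has a
PTAS.
\end{theorem}

\subsection{Secluded Paths in Planar Graphs}

For secluded paths in planar graphs, the previous guarantees known to us are constant
factors~\cite{CJPP,Const}.

\begin{theorem}
Secluded Path in vertex-weighted undirected planar graphs with $n$ vertices has a PTAS with
running time $n^{O(1/\epsilon)}$.
\end{theorem}

\begin{proof}
Draw the graph with straight edges. Around each vertex $v$, place a small square $Q_v$ with no
corner on an edge, so that the squares are disjoint. Around each edge $e$, place a thin rectangle
$R_e$ that meets only the squares of its two ends. Make the rectangles so thin that two of them
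meet only in the interior of a square. Let $Y$ be the union of all squares and rectangles.

For each vertex $v$, create the obstacle
$$O_v=\bigcup_{u\in N[v]}Q_u\ \cup\ \bigcup_{e\ni v}R_e$$
with weight $w(v)$. It is a thickened star, and hence a simple polygon. Take a box containing $Y$
in its interior, and triangulate the part of the box outside $Y$. Each closed triangle becomes an
obstacle whose weight exceeds twice the total vertex weight.

An $s$--$t$ curve avoiding these triangles stays in $Y$. The vertices whose squares it meets then
contain an $s$--$t$ path $P'$ of the graph, and the curve meets $O_v$ for all $v\in N[P']$. So we
can turn it into a path of no greater weight.

Conversely, let $P$ be an optimal path. We may assume that it is induced, since shortcutting does
not enlarge $N[P]$. Its drawing has weight $w(N[P])$. Delete the obstacles containing $s$ or $t$,
as in Section~\ref{sec:regions}. The drawing is then a regular path, and we claim that it is
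$1$-tame.

If $v$ is on $P$, then $O_v$ has one visit and no bridge. If $v$ is not on $P$, then $O_v$ has one
visit $P\cap Q_u$ for each neighbor $u$ of $v$ on $P$. Only the region containing $v$ can be a
bridge, so P1 holds. List these neighbors in their order around $v$, and join consecutive ones by
arcs running alongside their edges to $v$. These arcs connect the rim of that region. By
planarity, the arcs for all $v$ cross neither each other nor $P$. So they give non-crossing
diagonals of $\Pi$, and any triangulation containing them satisfies P2.

The result follows from Theorem~\ref{thm:general} with $c=1$ and $q=\lceil12/\epsilon\rceil$.
\end{proof}

\section{Final Remarks}

We have not optimized the constant in the exponent, and we do not address the complexity of
solving the problem exactly.

Our argument does not give a PTAS for disks of arbitrary radii. Property P2 holds for all disks,
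but P1 can fail, because a large disk may contain many turns of a spiral built from small ones.
Whether this case has a PTAS is the main question that we leave open.

\appendix
\section{Missing Proofs in Section~\ref{sec:simplify}}\label{apd}

We prove Lemma~\ref{lem:tame}. As in~\cite{BK}, we take a shortest curve among the disks that an
optimal solution avoids.

\subsection{Choosing the Path}

Fix an optimal curve. It has positive distance from every disk that it avoids. Enlarge each of
these disks slightly, so that the curve still avoids it. Choose the new radii outside a set of
measure zero, so that the following hold.
\begin{itemize}
\item No two enlarged circles are tangent.
\item No enlarged circle, no common tangent of two of them, and no tangent to one of them from $s$
or $t$ is tangent to an input circle or contains a vertex of the input arrangement.
\end{itemize}
The \emph{free space} is the complement of the open enlarged disks. Let $P$ be a shortest $s$--$t$
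curve in the free space. It is simple and continuously differentiable, and it consists of finitely
many segments and arcs of enlarged circles. In particular, its curvature is at most $1$. Our
choices and the assumption on the line $st$ make it regular. It avoids every disk avoided by the
optimal curve, so $w(P)=\OPT$.

\subsection{Proof of P1}

Let $J$ be a subarc of $P$ of length at most $1/10$. Choose coordinates in which its ends are
$(0,0)$ and $(b,0)$, with $b>0$. The tangent turns by at most $1/10$ along $J$. Hence $J$ is the
graph of a function on $[0,b]$ whose slope has absolute value at most $\tan(1/10)<1/9$. So $J$
lies in the rhombus
$$Q(J)=\{(x,y):|y|\le\min(x,b-x)/4\}.$$

\begin{lemma}\label{lem:rhombus}
If $J$ is part of a visit to $D$, then no other visit to $D$ meets $Q(J)$.
\end{lemma}

\begin{proof}
Suppose that another visit contains $p'=(x,y')\in Q(J)$. Let $p=(x,y)\in J$. Since $p\ne p'$, we
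have $0<x<b$. The segment $pp'$ lies in $D$. If it also lay in the free space, it would be part of
the shortest curve $P$, and $p$ and $p'$ would be on the same visit. So it meets an open enlarged
disk, of radius $R>1$, which contains neither $p$ nor $p'$.

The center of this disk is $(x+r,y_0)$, with $|r|<R$ and $y_0$ between $y$ and $y'$. By symmetry,
assume $r\ge0$, and put $u=b-x\le1/10$. Then $|y_0|\le u/4$ and $|y-y_0|\le u/2$. Since $p$ is
outside the disk, $r^2\ge1-u^2/4$, and so $r>0.9$. The squared distance from the center to $(b,0)$
is
$$(r-u)^2+y_0^2\le r^2-2ru+\tfrac{17}{16}u^2<r^2<R^2.$$
Thus an end of $J$ is outside the free space, a contradiction.
\end{proof}

Call a visit \emph{short} if its length is at most $1/10$, and \emph{long} otherwise.

Let $J$ be a short visit to $D$. The radius of $D$ is at least $1$, so the minor arc of
$\partial D$ between the ends of $J$ also has absolute slope less than $1/9$ and lies in $Q(J)$. By
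convexity, $Q(J)$ contains the part of $D$ between the two arcs. By Lemma~\ref{lem:rhombus}, this
part is a region next to $J$ only. Hence a visit between two bridges must be long. The bridges
form a subtree of the region tree, so their number is at most one more than the number of long
visits.

In each long visit, choose a subarc $J$ of length exactly $1/10$, and take its point with $x=b/2$.
Here $b>0.09$, and the point has $|y|\le b/18$. Thus $Q(J)$ contains the disk of radius
$b/18>1/200$ around it. By Lemma~\ref{lem:rhombus}, the chosen points are more than $1/200$ apart.
They lie in a disk of radius at most $\rho$, so by comparing areas there are at most
$(400\rho+1)^2$ of them. This proves P1.

\subsection{Proof of P2}

Consider an input disk $D$ and a partition of its visits into two nonempty classes. Among the
closed disks contained in $D$ that meet both classes, let $E$ be a smallest one. It exists by
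compactness and has positive radius. Its interior is disjoint from $P$. Indeed, if the interior
contained a point of one class, we could shrink $E$ slightly towards a point of the other class in
$E$. So $\partial E$ contains a point of each class.

Do this for all $D$ and all partitions, obtaining finitely many disks $E$. For each distinct disk
$E$, fix one point $p_E\in P\cap\partial E$. Whenever $E$ arises, join $p_E$ by segments to a point
of each of the two classes on $\partial E$, omitting segments of length zero. We call these
segments \emph{chords}. A chord meets $P$ only at its ends.

Chords do not cross. Chords of the same disk $E$ share the end $p_E$. For distinct disks $E$ and
$E'$, no point of $P\cap\partial E$ is interior to $E'$, and vice versa. So their chords lie in
opposite closed halfplanes bounded by the radical axis. Two such chords either coincide or meet
only at their ends.

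The chords inside $D$ connect all visits to $D$, since every partition is crossed by one of them.
Apart from its ends, each such chord lies in one region, and it joins two points of the rim of
that region. Now fix a region $K$. Deleting the node $K$ splits the region tree into branches, one
for each visit next to $K$; we count that visit as part of its branch. A chord in another region
joins visits of the same branch. Therefore the chords in $K$ alone connect all visits next to $K$.

Include the ends of all chords among the vertices of $P$. The chords then become non-crossing
diagonals or sides of $\Pi$, and we extend them to a triangulation. In each rim, the corners over
one visit are connected by sides, and different visits are connected by chords. This proves P2 and
completes the proof of Lemma~\ref{lem:tame}.

\end{document}
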